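# A short proof of Zalesski's theorems on torus invariants and unipotent constituents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalesski computed the multiplicity of the trivial character of each maximal torus in certain orbit characters and Brauer characters of finite classical groups. He deduced the unipotent parts of their products with the Steinberg character. We derive his three main theorems from one elementary lemma about periodic sequences of integers, without classifying maximal tori. The proof also weakens the hypothesis of his theorem on $SL_{n+1}(q)$, and extends its formulas to all simple algebraic groups over $\mathbb F_q$.

## 1. Introduction

### Notation

Let $q=p^m$ and $k=\overline{\mathbb F}_q$. Let $\mathbf G$ be a connected reductive group over $k$, defined over $\mathbb F_q$ with Frobenius map $F$, and put $G=\mathbf G^F$. Fix an $F$-stable maximal torus $\mathbf T$ in an $F$-stable Borel subgroup. Let $W$ be the Weyl group and $X$ the character lattice of $\mathbf T$. There is an automorphism $\varphi$ of $X$ of finite order with $x\circ F=q\varphi^{-1}x$. It normalises $W$, and $\varphi=1$ if $G$ is untwisted.

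For $w\in W$ put
$$T_w=\{t\in\mathbf T:\ \dot wF(t)\dot w^{-1}=t\}.$$
As usual, conjugation in $\mathbf G$ identifies $T_w$ with a maximal torus of $G$ of type $w$.

Fix an embedding $\iota:k^\times\to\mathbb C^\times$. A $W$-invariant element $\psi=\sum m_\mu e^\mu$ of $\mathbb Z[X]$ defines a class function $g\mapsto\sum m_\mu\,\iota(\mu(t))$ on $G$, where $t\in\mathbf T$ is $\mathbf G$-conjugate to the semisimple part of $g$. Thus $(\psi|_{T_w},1)$ counts, with multiplicity, the weights of $\psi$ that are trivial on $T_w$. We use two such functions:

* the orbit character $s_\mu=\sum_{y\in W\mu}e^y$;
* the character $\beta_\nu$ of the simple $\mathbf G$-module $V_\nu$ of highest weight $\nu$. On semisimple elements this is the Brauer character.

We write $d_0$ for the multiplicity of the weight $0$ in $V_\nu$. The Steinberg character is $\mathrm{St}$; it vanishes off the semisimple elements. We write $u$ for the orthogonal projection onto the span of the unipotent characters.

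Let $\lambda\in X$ be dominant with $\varphi\lambda=\lambda$. Its stabiliser $W_\lambda$ is the Weyl group of an $F$-stable standard Levi subgroup $\mathbf L_\lambda$. Let $\mathrm{St}_\lambda^{\#G}$ be the Harish-Chandra induction to $G$ of the Steinberg character of $\mathbf L_\lambda^F$, and put
$$N_\lambda(w)=\#\{y\in W\lambda:\ w\varphi y=y\}.$$
If $\varphi=1$, then $N_\lambda$ is the permutation character $1_{W_\lambda}^W$.

### The theorems

For the classical groups, let $\varepsilon_1,\varepsilon_2,\dots$ be the usual coordinate weights and put $\omega_i=\varepsilon_1+\dots+\varepsilon_i$. For orthogonal and spin groups of minus type, $\varphi$ changes the sign of $\varepsilon_n$ and fixes the other $\varepsilon_j$.

**Theorem A.** *Let $G$ be $GL_n(q)$, $SL_{n+1}(q)$ or $Sp_{2n}(q)$; or $SO_{2n+1}(q)$ or $SO^\pm_{2n}(q)$ with $q$ odd; or $Spin^\pm_{2n}(q)$ with $q$ even. Let $1\le i\le n$.*

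1. *For $w\in W$ and $y\in W\omega_i$,*
$$y(T_w)\subseteq\mathbb F_q\iff (q-1)y\text{ is trivial on }T_w\iff w\varphi y=y.$$
*In particular, if $G$ is not of minus type, the number of such $y$ is $1_{W_{\omega_i}}^W(w)$.*
2. *Assume $i<n$ if $G$ is of minus type. Then $u(s_{(q-1)\omega_i}\cdot\mathrm{St})=\mathrm{St}_{\omega_i}^{\#G}$.*

**Theorem B.** *Let $G=SL_{n+1}(q)$ and $w\in W$. Let $\nu=a_1\omega_1+\dots+a_n\omega_n$ be a dominant weight with $a_1+\dots+a_n\le q-1$.*

1. *If $\nu\ne(q-1)\omega_i$ for all $1\le i\le n$, then $(\beta_\nu|_{T_w},1)=d_0$ and $u(\beta_\nu\cdot\mathrm{St})=d_0\,\mathrm{St}$.*
2. *If $\nu=(q-1)\omega_i$ with $1\le i\le n$, then $d_0\le1$,*
$$(\beta_\nu|_{T_w},1)=d_0+1_{W_{\omega_i}}^W(w),\qquad u(\beta_\nu\cdot\mathrm{St})=d_0\,\mathrm{St}+\mathrm{St}_{\omega_i}^{\#G}.$$

### Previous work and what is new

Theorem A is due to Zalesski [Z, Theorems 1.1 and 1.2, and §3.3]. He proved Theorem B for *strongly $q$-restricted* weights [Z, Theorem 1.3]. These are the weights $\nu=\sum_{j=0}^{m-1}p^j\nu_j$ in which each $\nu_j$ is dominant with coefficient sum at most $p-1$. They satisfy
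$$a_1+\dots+a_n\le(p-1)(1+p+\dots+p^{m-1})=q-1.$$
So Theorems A and B contain all three main theorems of [Z].

The proofs in [Z] are the only earlier ones I know. For Theorem A they choose representatives of the conjugacy classes of $W$, write down the corresponding tori, and test divisibility by $q^r\pm1$ case by case. The split classes in type $D$ and the groups of minus type need separate arguments. For Theorem B they also count torus orbits on vectors, and use Bhattacharya's comparison of a permutation module with a truncated polynomial ring, Steinberg's tensor product theorem, and Suprunenko's theorem on the weights of restricted modules.

The main contribution here is a proof that needs none of these steps. Lemma 1 decides which of the relevant weights are trivial on $T_w$, for all tori at once. Theorem B then follows by looking at the vertices of a cube.

The proof also gives two improvements.

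* The hypothesis of Theorem B is strictly weaker than Zalesski's when $q>p$ and $n\ge2$. For example, it admits $(p-1)\omega_1+\omega_2$. The bound $q-1$ cannot be raised to $q$, for any $q$ (§6).
* The formulas of Theorem B have analogues for all simple groups over $\mathbb F_q$, including unitary and exceptional groups (Theorem C in §6).

Three ingredients have earlier sources. Formula (2) below is due to Hiss and Zalesski [HZ], and is used in the same way in [Z]; we include its short proof. Bounding $x$ in terms of $(q-w\varphi)x$ by means of a maximal coordinate is a familiar device in work on reducing Deligne–Lusztig characters modulo $p$; see for example [LLLM, §2]. Lemma 1 exploits the boundary case of that estimate. The idea of bounding $d_0$ with truncated polynomials comes from [Z]; we truncate at $q$ rather than at $p$.

## 2. The key lemma

The characters of a torus that are trivial on the fixed points of a Frobenius map $F'$ are exactly those of the form $x\circ F'-x$ ([C, 3.2.3], [DM, 13.7]). The map $t\mapsto\dot wF(t)\dot w^{-1}$ acts on $X$ as $q(w\varphi)^{-1}$. Hence
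$$\mu\in X\text{ is trivial on }T_w\iff\mu=qx-w\varphi x\ \text{ for some }x\in X.\tag{1}$$

In particular, $(q-1)x$ is trivial on $T_w$ whenever $w\varphi x=x$. The lemma shows that no other small weight is.

**Lemma 1.** *Let $\tau$ be an automorphism of $X$ of finite order. Let $S$ be a set of linear forms on $X\otimes\mathbb R$ that spans the dual space and is stable under $f\mapsto-f$ and $f\mapsto f\circ\tau$. Suppose $x\in X$ satisfies*
$$f(x)\in\mathbb Z\quad\text{and}\quad f(qx-\tau x)\le q-1\qquad\text{for all }f\in S.$$
*Then $\tau x=x$.*

*Proof.* Let $f\in S$. It suffices to show that the periodic integer sequence $c_j=f(\tau^jx)$ is constant. If it is not identically zero, we may replace $f$ by $-f$ if necessary and assume that its maximum $c$ is at least $1$. Whenever $c_j=c$, the hypothesis for $f\circ\tau^j$ gives
$$c_{j+1}\ge qc-(q-1)\ge c,$$
so $c_{j+1}=c$. By periodicity the sequence is constant. ∎

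## 3. From tori to unipotent characters

Let $R_w(\theta)$ be the Deligne–Lusztig character of $G$ attached to $\theta\in\operatorname{Irr}(T_w)$, extended linearly in $\theta$. Put $\rho_w=\operatorname{sgn}(w)R_w(1)$. We use the following textbook facts.

* **(a)** $\mathrm{St}=|W|^{-1}\sum_{w\in W}\rho_w$ [C, 7.6.6 and 7.5.2].
* **(b)** If the class function $\psi$ depends only on semisimple parts, then $\psi\cdot R_w(1)=R_w(\psi|_{T_w})$. This is immediate from the character formula [C, 7.2.8]; see also [DM, 12.6].
* **(c)** If $1\ne\theta\in\operatorname{Irr}(T_w)$, then $R_w(\theta)$ has no unipotent constituent [C, 7.3.8].
* **(d)** $\rho_w$ depends only on the $W$-conjugacy class of $w\varphi$ [C, 3.3.3].
* **(e)** For $w\in W_\lambda$, Harish-Chandra induction sends the character $\rho_w$ of $\mathbf L_\lambda^F$ to the character $\rho_w$ of $G$ [C, 7.4.4].

**Lemma 2.** *Let $\psi\in\mathbb Z[X]^W$, and let $\lambda$ be dominant with $\varphi\lambda=\lambda$. Then*
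$$u(\psi\cdot\mathrm{St})=\frac1{|W|}\sum_{w\in W}(\psi|_{T_w},1)\,\rho_w,\tag{2}$$
$$\mathrm{St}_\lambda^{\#G}=\frac1{|W|}\sum_{w\in W}N_\lambda(w)\,\rho_w.\tag{3}$$

*Proof.* By (a) and (b), $\psi\cdot\mathrm{St}=|W|^{-1}\sum_w\operatorname{sgn}(w)R_w(\psi|_{T_w})$. Applying $u$ and using (c) gives (2).

For (3), interchange the order of summation:
$$\frac1{|W|}\sum_{w\in W}N_\lambda(w)\rho_w=\frac1{|W|}\sum_{y\in W\lambda}\ \sum_{w:\,w\varphi y=y}\rho_w=\frac1{|W_\lambda|}\sum_{w\in W_\lambda}\rho_w.$$
The second equality holds because, by (d), the inner sum does not depend on $y$. By (a) for $\mathbf L_\lambda$ and (e), the last expression is $\mathrm{St}_\lambda^{\#G}$. ∎

## 4. Proof of Theorem A

The first equivalence in part 1 holds because $\mathbb F_q^\times=\{a\in k^\times:a^{q-1}=1\}$. Put $\tau=w\varphi$. If $\tau y=y$, then $(q-1)y$ is trivial on $T_w$ by (1).

Conversely, suppose that $(q-1)y=qx-\tau x$ with $x\in X$. For $SL_{n+1}$, where $X=\mathbb Z^{n+1}/\mathbb Z(1,\dots,1)$, let $S$ be the set of differences of two coordinates. For the other groups, where $\tau$ is a signed permutation of $\varepsilon_1,\dots,\varepsilon_n$, let $S$ be the set of coordinates and their negatives. In both cases $f(y)\le1$ for all $f\in S$.

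The forms in $S$ are integral on $X$, except for the spin groups. There $2X\subseteq\mathbb Z^n$ and $q$ is even, so $\tau x=qx-(q-1)y\in\mathbb Z^n$ and hence $x\in\mathbb Z^n$. Thus Lemma 1 applies in every case and gives $\tau x=x$. Then $(q-1)y=(q-1)x$, so $y=x$ and $\tau y=y$. This proves part 1.

By part 1, $(s_{(q-1)\omega_i}|_{T_w},1)=N_{\omega_i}(w)$. Under the hypothesis of part 2, the dominant weight $\omega_i$ is fixed by $\varphi$. So part 2 follows from (2) and (3). ∎

## 5. Proof of Theorem B

We use the standard facts that the weights of $V_\nu$ lie in the convex hull of $W\nu$, and that those in $W\nu$ have multiplicity one (see [J, II.2]).

**The weights trivial on $T_w$.** Represent $\nu$ by the vector
$$\tilde\nu=(a_1+\dots+a_n,\ a_2+\dots+a_n,\ \dots,\ a_n,\ 0).$$
By hypothesis it lies in the cube $Q=[0,q-1]^{n+1}$. Each weight $\mu$ of $V_\nu$ is therefore represented by a point $\tilde\mu\in Q$ that is a convex combination of permutations of $\tilde\nu$. In particular, any two coordinates of $\mu$ differ by at most $q-1$.

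Suppose that $\mu\ne0$ is trivial on $T_w$. Apply (1) and Lemma 1, with $S$ the set of coordinate differences. We get $\mu=(q-1)x$ with $x\in X$ and $wx=x$. So the coordinates of $\tilde\mu$ differ by integer multiples of $q-1$, are not all equal, and lie in $[0,q-1]$. Each of them is therefore $0$ or $q-1$, and $\tilde\mu$ is a vertex of $Q$.

A vertex of $Q$ is not a convex combination of other points of $Q$. Hence $\tilde\mu$ is a permutation of $\tilde\nu$. It follows that $\nu=(q-1)\omega_i$ for some $1\le i\le n$, and that $x\in W\omega_i$.

Conversely, let $\nu=(q-1)\omega_i$. For each $w$-fixed $x\in W\omega_i$, the weight $(q-1)x$ has multiplicity one in $V_\nu$ and is trivial on $T_w$.

Adding the zero weight, we find that $(\beta_\nu|_{T_w},1)$ equals $d_0$ in case 1 and $d_0+N_{\omega_i}(w)$ in case 2. The formulas for $u(\beta_\nu\cdot\mathrm{St})$ now follow from (2), (3) and (a).

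**The bound $d_0\le1$ in case 2.** Let $z_1,\dots,z_{n+1}$ be the standard basis of the natural module. Let $M$ be the homogeneous component of degree $i(q-1)$ of
$$k[z_1,\dots,z_{n+1}]/(z_1^q,\dots,z_{n+1}^q).$$
The ideal is $\mathbf G$-stable because $q$ is a power of $p$, so $M$ is a $\mathbf G$-module.

The vector $(z_1\cdots z_i)^{q-1}\in M$ has weight $\nu$. It is fixed by each substitution $z_b\mapsto z_b+cz_a$ with $a<b$, since every new term is divisible by $z_a^q$. It is thus a highest weight vector, and $V_\nu$ is a quotient of the submodule it generates.

The monomials form a basis of weight vectors of $M$. A monomial has weight $0$ only if all its exponents are equal, and there is at most one such monomial of a given degree. Hence $d_0\le1$. ∎

This completes the proof of Theorems 1.1–1.3 of [Z].

## 6. Complements

**The bound in Theorem B is sharp.** For any $q$, take $G=SL_4(q)$ and $\nu=(q-2)\omega_1+\omega_2+\omega_3$. This weight is $q$-restricted and has coefficient sum $q$. Let $v\in V_\nu$ be a highest weight vector, and let $e_j,f_j$ be the Chevalley generators for the simple roots $\alpha_j$. Then $e_3e_2f_3f_2v=v$, so $f_3f_2v\ne0$. Its weight $\nu-\alpha_2-\alpha_3=(q-1)\omega_1$ is nonzero and trivial on $T_1$. Hence $(\beta_\nu|_{T_1},1)>d_0$, and the conclusion of case 1 fails.

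**Other types.** The same argument works with the cube replaced by a polytope defined by the coroots.

**Theorem C.** *Let $\mathbf G$ be a simple algebraic group of any isogeny type, defined over $\mathbb F_q$. Let $\nu\in X$ be dominant with $\langle\nu,\alpha^\vee\rangle\le q-1$ for all roots $\alpha$. If $\nu=(q-1)\lambda$ with $0\ne\lambda\in X$ and $\varphi\lambda=\lambda$ (so that $\lambda$ is minuscule), then*
$$(\beta_\nu|_{T_w},1)=d_0+N_\lambda(w),\qquad u(\beta_\nu\cdot\mathrm{St})=d_0\,\mathrm{St}+\mathrm{St}_\lambda^{\#G}.$$
*Otherwise $(\beta_\nu|_{T_w},1)=d_0$ and $u(\beta_\nu\cdot\mathrm{St})=d_0\,\mathrm{St}$.*

*Proof.* The polytope
$$P=\{z\in X\otimes\mathbb R:\ \langle z,\alpha^\vee\rangle\le q-1\text{ for all roots }\alpha\}$$
contains $W\nu$, and hence all weights of $V_\nu$. Let $\mu\ne0$ be a weight of $V_\nu$ that is trivial on $T_w$. By (1) and Lemma 1, with $S$ the set of coroots, $\mu=(q-1)x$ with $x\in X$ and $w\varphi x=x$. In particular $\langle\mu,\alpha^\vee\rangle\in\{0,\pm(q-1)\}$ for all roots $\alpha$.

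Let $U\ne0$ be the span of the coroots $\alpha^\vee$ with $\langle\mu,\alpha^\vee\rangle=q-1$. Each reflection in $W$ either fixes $\mu$ or has its coroot in $U$, and in both cases it stabilises $U$. Since $W$ acts irreducibly, $U$ is the whole dual space. So $\mu$ is a vertex of $P$, and as in §5 this forces $\mu\in W\nu$.

Thus $\nu=(q-1)\lambda$, where $\lambda$ is the dominant element of $Wx$. The weight $\varphi\lambda$ is also dominant and lies in $W\varphi x=Wx$, so $\varphi\lambda=\lambda$.

Conversely, for such $\nu$, each $w\varphi$-fixed $x\in W\lambda$ gives a weight $(q-1)x$ of multiplicity one that is trivial on $T_w$. This proves the formulas for $(\beta_\nu|_{T_w},1)$. The others follow from (2), (3) and (a). ∎
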